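\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\mathrm{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ua}{\underline{a}}
\newcommand{\Hr}{\mathring{H}}
\newcommand{\Ht}{\tilde{H}}

\begin{document}

\title{Exact results for the stationary Kardar-Parisi-Zhang response function:
tail, complex singularities and amplitude ratio in $d+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the response function of the stationary Kardar-Parisi-Zhang equation
with short-range noise, in any substrate dimension $d$ and without truncation.
We prove that at imaginary momentum it grows exponentially in time, at a rate
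given explicitly by one-point moments of the height. This holds at every
coupling. Assuming only that the one-point height distribution obeys scaling, we
deduce exact properties of the response scaling function, which in $d=2$ and $3$
was known only approximately. Its real-space tail has exponent $\delta=z/(z-1)$,
and the amplitudes of this tail and of the height tail are in the universal ratio
$2\delta^{1-\delta}$. With published exponents this is $0.413$ in $d=2$ and
$0.540$ in $d=3$. The high-frequency expansion of the scaling function converges.
It has a pair of complex singularities, whose real and imaginary parts are in the
ratio $\tan(\pi\chi/2)$. In $d=1$ the formulas reproduce the constants fitted by
Pr\"ahofer and Spohn.
\end{abstract}

\maketitle

\section{Introduction}

The Kardar-Parisi-Zhang (KPZ) equation \cite{KPZ}
\begin{equation}
\partial_t h=\nu\nabla^2h+\frac{\lambda}{2}(\nabla h)^2+\eta
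\label{kpz}
\end{equation}
governs the height of an interface that grows over a $d$-dimensional substrate
under a Gaussian noise $\eta$. In the rough phase, its stationary correlation and
response functions are expected to be scale invariant, with a roughness exponent
$\chi$ and a dynamical exponent $z=2-\chi$. For the response $G$ of the mean
height to a small source, this means
\begin{equation}
G(t,p)=\Ht(p\,t^{1/z}),\qquad G(\varpi,p)=p^{-z}\Hr(\varpi/p^z),\qquad
\Hr(\tau)=\int_0^\infty ds\,e^{i\tau s}\Ht(s^{1/z}),
\label{scal}
\end{equation}
where $\Ht$ is universal up to the normalization of its argument.

In one dimension, a fluctuation-dissipation theorem identifies $\Ht$ with the
scaling function of the slope correlations, which Pr\"ahofer and Spohn obtained
exactly \cite{PS}. It is also the characteristic function of the position of a
directed polymer \cite{MT,LD}. Evaluating their formula numerically, Pr\"ahofer
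and Spohn found a real-space tail close to $\exp(-0.295|y|^3)$. They fitted
$\Ht(k)$ by an oscillation of phase $a_0k^{3/2}$ damped as $\exp(-b_0k^{3/2})$,
with $a_0=b_0=1/2$.

For $d>1$ there is no such theorem and no exact solution. Kloss, Canet and
Wschebor \cite{KCW} computed the correlation and response scaling functions in
$d=2$ and $3$, and a universal amplitude ratio $R$, from a truncation of the
nonperturbative renormalization group (NPRG). They found that correlations decay
on the scale $k^z$, whereas mode-coupling theory gives the scale $k$ \cite{CM}.
Their fits also display a stable complex singularity, hidden behind a purely
imaginary one, and they left open whether oscillations survive above one
dimension. The stationary state has since been simulated in $d=2$ and $3$
\cite{HH13,Del,Cao}, and the NPRG has been extended to other regimes
\cite{Gos,Canet}. As far as we know, all that is available on the scaling
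functions in these dimensions still rests on a closure or on numerics.

A separate line of work treats unusually large excursions of optimal paths in
$d=1$. Das, Dauvergne and Vir\'ag \cite{DDV} proved a large deviation principle
for the geodesics of the directed landscape, in which the disorder plants an
excess of weight along a curve. Sharp rates for finite geodesics in planar
last-passage percolation were obtained in Refs.~\cite{AB,ABGS,Ag}. The stationary
response raises further difficulties: the polymer is infinitely long, its
temperature is positive, and for $d>1$ paths cannot be ordered.

In the present work we obtain exact results on the response in every dimension.
Theorem~\ref{thm1}(I) gives its growth rate at imaginary momentum and is
unconditional. The other results concern the scaling regime. They assume that the
height at a single point has a scaling limit, and they assume nothing about
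two-point functions. Theorem~\ref{thm2} gives the tail of the scaling function
and an exact universal amplitude ratio. Theorem~\ref{thm3} shows that the
large-frequency behavior of $\Hr$ found in Ref.~\cite{KCW} is the beginning of a
convergent series, and it locates a pair of complex singularities. We do not
determine the correlation scaling function or $R$.

Several ideas are borrowed. The planting picture comes from
Refs.~\cite{DDV,AB}, and a planted density that stays constant up to twice the
time of a corner already occurs in an example of Ref.~\cite{DDV}. Coarse graining
with fractional moments follows Refs.~\cite{CV,Lac}. Our decreasing sequence of
moments is modeled on replica symmetry breaking bounds \cite{Gue}. The exponent
of the height tail is the one predicted by Zhang's argument \cite{HHZ,MG}.

Section~\ref{sec2} recalls the polymer representation and states the scaling
hypothesis. Section~\ref{sec3} sets up a coarse-graining scheme, in which an
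inequality plays the role of the flow equation. The results are derived in
Sec.~\ref{sec4} and summarized in Sec.~\ref{sec5}. The one-point estimates and
the lower bound are proved in the Appendices.

\section{The polymer representation}
\label{sec2}

We choose units such that $2\nu=\lambda=1$. The noise is the spatial convolution
of a space-time white noise $\xi$ with a smooth, radial, compactly supported
function $g\ge0$, $g\not\equiv0$, of arbitrary amplitude. Averages over the noise
are denoted by $\E$. Constants $C,c>0$ may change from line to line.

Let the interface start flat a time $N$ before it is observed at the origin, and
count time $r$ backward from the observation. Let $X$ be a standard Brownian
motion in $\mathbb{R}^d$ with $X_0=0$, with expectation $\Eb$ and first
coordinate $X^1$. For a time interval $J$ put
\begin{equation}
\cH_J=\int_J\eta(r,X_r)\,dr-v|J|,\qquad
\langle F\rangle_r=\frac{\Eb[F e^{\cH_{[r,N]}}]}{\Eb[e^{\cH_{[r,N]}}]},
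\end{equation}
where $v$ is a constant fixed below. Thus $\langle\cdot\rangle_r$ is the polymer
measure with the noise switched off on $[0,r]$. By the Cole-Hopf and Feynman-Kac
formulas, the observed height is $vN+\ln\Eb e^{\cH_{[0,N]}}$. Adding a small
function $f$ to the height at $r=t$ changes it by $\langle f(X_t)\rangle_0$.
The response is therefore the disorder-averaged law of $X_t$, and
\begin{equation}
G(t,p)=\E\langle e^{-ipX^1_t}\rangle_0 .
\end{equation}
By the stationary response we mean any limit point as $N\to\infty$. The bound
(\ref{apG}) below is uniform in $N$, so limit points exist and the convergence
holds for all complex $p$. We prove our asymptotic results for any $N$ with
$N/t\to\infty$. They then hold for every limit point.

The input of our formulas is the point-to-point partition function
\begin{equation}
W_J(y,y')=\Eb[e^{\cH_J}\,|\,X_r=y,\ X_{r'}=y'],\qquad J=[r,r'].
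\end{equation}
We write $W_L=W_{[0,L]}(0,0)$. Up to deterministic terms, $\ln W_L$ is the height
at time $L$ in the droplet geometry. Set
\begin{equation}
f_L=\E\ln W_L,\qquad \psi_L(q)=\ln\E W_L^q,\qquad
\Phi(q)=\lim_{L\to\infty}\psi_L(q)/L\quad(0\le q\le1).
\end{equation}
The growth velocity $v$ is fixed by $f_L/L\to0$. The limits exist by
Eq.~(\ref{conc}) below. For the scaling regime we use one hypothesis.

\medskip\noindent
(SC) \emph{For some $\beta\in(0,1/2)$, the variable $L^{-\beta}\ln W_L$
converges in law to a nonconstant variable $\zeta$, and
$\sup_{L\ge1}\E\exp(aL^{-\beta}|\ln W_L|)<\infty$ for every $a>0$.}
\medskip

\noindent
This is the usual assumption of a limiting height distribution in the rough phase
\cite{HH12}, with convergence of the exponential moments. Under (SC) we
\emph{define}
\begin{equation}
z=\frac{2}{1+\beta},\qquad \chi=2-z=\beta z,\qquad
\delta=\frac{z}{z-1}=\frac{2}{1-\beta},\qquad \Xi(a)=\ln\E e^{a\zeta}.
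\end{equation}

\section{Coarse-graining scheme}
\label{sec3}

\subsection{Symmetries and inequalities}

We use four standard properties.

(i) \emph{Time-dependent Galilean invariance} \cite{SVBO}. For any deterministic
continuous path $x(r)$, the field $\eta(r,\cdot+x(r))$ has the law of $\eta$.
Hence $W_J(y,y')$ is a stationary field on $\mathbb{R}^{2d}$, with the one-point
law of $W_{|J|}$. Now write a bridge as its chord plus a centered bridge, and let
$F$ be a linear functional of the latter. Inserting $e^{F}$ in a bridge average
multiplies it by $e^{\mathrm{Var}F/2}$ and shifts the bridge by a deterministic
path that does not depend on the endpoints. The shift does not change the law of
the resulting field.

(ii) \emph{Concavity.} The variable $W_{L+L'}$ is an average of products
$W_{[0,L]}(0,y)W_{[L,L+L']}(y,0)$. For concave $F$, Jensen's inequality gives
\begin{equation}
\E F(W_{L+L'})\ge\E F(W_LW'_{L'}),
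\label{conc}
\end{equation}
with $W'$ an independent copy. So $f_L$ and $\psi_L(q)$, $0\le q\le1$, are
superadditive in $L$, and $\psi_L(-q)$ is subadditive for $q\ge0$. In particular
$-vL\le f_L\le0$ and $qf_L\le\psi_L(q)\le L\Phi(q)$.

(iii) \emph{Gaussian inequalities.} As a function of $\xi$, $\ln W_L$ is convex
and Lipschitz with constant $C\sqrt L$. Gaussian concentration gives
\begin{equation}
\psi_L(q)\le qf_L+Cq^2L\qquad(q\in\mathbb{R}).
\label{gauss}
\end{equation}
Hence $\Phi$ is convex, $0\le\Phi(q)\le Cq^2$, and $\psi_L/L\to\Phi$ uniformly on
$[0,1]$. Chen \cite{Chen} proved that $q\mapsto q^{-1}\ln\E e^{qF}$ is convex on
$\mathbb{R}$ whenever $F$ is a convex function of a Gaussian vector with finite
exponential moments. This extends to white noise by conditioning on finitely many
modes. The tangent at $q=0$ yields, for $q>0$,
\begin{equation}
\psi_L(-q)\le-qf_L+\tfrac12q^2\,\mathrm{Var}\ln W_L,\qquad
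\psi_L(q)\ge qf_L+\tfrac12q^2\,\mathrm{Var}\ln W_L .
\label{chen}
\end{equation}

(iv) \emph{Harris inequality.} Since $g\ge0$, partition functions increase with
$\xi$. An increasing and a decreasing function of $\xi$ are negatively
correlated.

\subsection{Block estimates}

For a measure $\sigma$ we write $\sigma(F)=\int F\,d\sigma$. Let $W_J^{>w}$ be
the contribution to $W_J$ of the paths that deviate from their chord by more than
$w$. The next two lemmas are proved in Appendix~\ref{appA}.

\begin{lemma}\label{lem1}
There is $L_0$ such that, for $L=|J|\ge L_0$, $0<q\le1$, and any probability
measure $\sigma$ on a product $B\times B'$ of two cubes of side $b$,
\begin{align}
\E\,\sigma(W_J)^q&\le K_L(q,b)\equiv C L^{dq}\,e^{Cqb^2/L}\,
e^{\psi_{3L-2}(q)-2\psi_L(q)},\label{box}\\
\E\,\sigma(W^{>w}_J)^q&\le Ce^{-cqw^2/L}\,\E\,\sigma(W_J)^q .\label{exc}
\end{align}
\end{lemma}

Consider consecutive intervals $J_1,\dots,J_n$ and a finite measure $\sigma$ on
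the positions $(y_0,\dots,y_n)$ at their ends. Tile space by cubes of side $b$,
use $(\sum x_i)^q\le\sum x_i^q$, and integrate out one interval at a time. This
gives
\begin{equation}
\E\,\sigma\Big(\prod_iW_{J_i}(y_{i-1},y_i)\Big)^q\le
\sum_{\bB}\sigma(\bB)^q\prod_iK_{|J_i|}(q,b),
\label{chain}
\end{equation}
where $\bB=B_0\times\dots\times B_n$ runs over products of cubes. We abbreviate
$K_L(q)=K_L(q,\sqrt{L/q})$.

\begin{lemma}\label{lem2}
For $0<q\le1$ and $L\ge L_0$,
\begin{equation}
\Phi(q)\le Cq^{1/\beta_0},\qquad
\ln K_L(q)+\psi_L(-q)\le C(1+Lq^{1/\beta_0}).
\label{ap}
\end{equation}
This always holds with $\beta_0=2/3$. Under (SC) it holds with $\beta_0=\beta$,
and there is $\Phi_0\in(0,\infty)$ such that $\Phi(q)\sim\Phi_0q^{1/\beta}$ as
$q\to0$ and $\Xi(a)\sim\Phi_0a^{1/\beta}$ as $a\to\infty$.
\end{lemma}

\subsection{Flow inequality}

We integrate out the noise slab by slab, going into the past. The running
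quantity is
\begin{equation}
Q_{r,s}(q,\kappa)=\E\,\big\langle e^{\kappa X^1_s/q}\big\rangle_r^{\,q},
\qquad Q_r=Q_{r,r},\qquad 0<q\le1 .
\end{equation}
It starts at $Q_{0,t}(1,\kappa)=G(t,i\kappa)$ and ends at
$Q_N(q,\kappa)=e^{\kappa^2N/2q}$. By Jensen's inequality it increases when $q$ is
lowered. In $\kappa$ it is even and log-convex, with value $1$ at $\kappa=0$.
It therefore increases with $|\kappa|$, and
$Q(q,\kappa)\le Q(q,\alpha\kappa)^{1/\alpha}$ for $\alpha\ge1$.

\begin{lemma}\label{lem3}
Let $r\le s\le r'\le N$, $L=r'-r\ge L_0$ and $\kappa\ge0$. Then
\begin{equation}
Q_{r,s}(q,\kappa)\le C\,K_L(q)\,e^{\psi_L(-q)}
\exp\Big[\frac{\kappa^2s(r'-s)}{2qr'}\Big]\,
Q_{r'}\Big(q,\frac{\kappa s}{r'}+\sqrt{\frac qL}\Big).
\label{flow}
\end{equation}
\end{lemma}

\begin{proof}
Put $J=[r,r']$ and condition on the noise after $r'$. Under
$\langle\cdot\rangle_{r'}$ the path on $[0,r']$ is a bridge, whose endpoint has
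some law $\mu$. We have
\[
\langle e^{\kappa X_s^1/q}\rangle_r=
\langle e^{\kappa X^1_s/q}e^{\cH_J}\rangle_{r'}\big/\langle e^{\cH_J}\rangle_{r'} .
\]
By (iv), the moment of order $q$ of this ratio is at most the moment of order $q$
of the numerator times the moment of order $-q$ of the denominator. The
denominator is an average of values of $W_J$, so the second factor is at most
$e^{\psi_L(-q)}$ by convexity.

By (i), the numerator has the law of
$\exp[\kappa^2s(r'-s)/2q^2r']\,\sigma(W_J)$. Under $\sigma$, the point $y'$ is
distributed according to $\tilde\mu(dy')=e^{\kappa'y'^1/q}\mu(dy')$, with
$\kappa'=\kappa s/r'$. Given $y'$, the point $y$ is Gaussian with mean $ry'/r'$
and variance at most $L$. For cubes of side $b=\sqrt{L/q}$, the Gaussian tail
gives $\sum_B\sigma(B\times B')^q\le C\tilde\mu(B')^q$. For the cube $B'$
centered at $bn$, $n\in\mathbb{Z}^d$, Markov's inequality gives
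\[
\tilde\mu(B')^q\le e^{1-|n|_\infty}\,\tilde\mu\big(e^{|y'|_\infty/qb}\big)^q
\le e^{1-|n|_\infty}\sum_{\pm}\sum_{j=1}^d\tilde\mu\big(e^{\pm y'^j/qb}\big)^q .
\]
Insert these bounds in Eq.~(\ref{chain}) and average over the noise after $r'$.
By isotropy, each of the last $2d$ terms contributes at most
$Q_{r'}(q,\kappa'+1/b)$.
\end{proof}

Iterating this inequality controls the whole distant past.

\begin{lemma}\label{lem4}
For $L_0\le r\le N/2$,
$\ \ln Q_r(q,\kappa)\le C(1+rq^{1/\beta_0}+r\kappa^2/q)$.
\end{lemma}

\begin{proof}
Write $N=r\varrho^n$ with $\varrho\in[2,4]$ and $n$ an integer. Let
$\alpha=2^{(1-\beta_0)/4}>1$, $\kappa_0=|\kappa|$, and
\[
r_j=r\varrho^j,\qquad q_j=q\varrho^{-j\beta_0},\qquad
\kappa_{j+1}=\alpha\Big(\frac{\kappa_j}{\varrho}+\sqrt{\frac{q_j}{r_{j+1}-r_j}}\Big).
\]
The product $r_jq_j^{1/\beta_0}$ does not depend on $j$. The numbers
$x_j=\kappa_j\sqrt{r_j/q_j}$ satisfy $x_{j+1}\le x_j/\alpha+4\alpha$, so
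$x_j\le C(1+x_0)$. Let $l_j=\ln Q_{r_j}(q_j,\kappa_j)$. Equations (\ref{flow})
and (\ref{ap}) and the properties of $Q$ give
\[
l_j\le C(1+rq^{1/\beta_0}+x_j^2)+l_{j+1}/\alpha,\qquad l_n=x_n^2/2 .
\]
The resulting geometric series is bounded uniformly in $n$.
\end{proof}

One more step of Eq.~(\ref{flow}), with $r=0$, $s=t$ and $r'=2t$, shows that
\begin{equation}
\ln G(t,i\kappa)\le C(1+tq^{1/\beta_0}+t\kappa^2/q)
\qquad(L_0\le t\le N/4,\ 0<q\le1).
\label{apG}
\end{equation}

\subsection{Dimensionless variables}
\label{secdim}

We treat two limits at once.
\begin{itemize}
\item[(I)] $\kappa>0$ is fixed and $t\to\infty$. We set $q_0=1$, $S=t$,
$k=\kappa$, $\beta_0=2/3$, and $\phi(a)=\Phi(a)$ for $0\le a\le1$.
\item[(II)] (SC) holds, $\kappa\to0^+$ and $t\kappa^z\to\infty$. We set
$q_0=\kappa^\chi$, $S=t\kappa^z$, $k=1$, $\beta_0=\beta$, and
$\phi(a)=\Phi_0a^{1/\beta}$ for $a\ge0$.
\end{itemize}
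The units of free energy and length are $U=S/q_0$ and $\ell=\sqrt{Ut}$. In both
limits
\begin{equation}
S=tq_0^{1/\beta_0},\qquad \kappa\ell=kS,\qquad \kappa^2t/q_0=k^2S,\qquad
q_0\ln t=o(S).
\end{equation}
With $a>0$ ranging over the domain of $\phi$, define
\begin{equation}
I(\rho)=\sup_a\,[a\rho-\phi(a)],\qquad
\theta(u)=\min_a\Big[\phi(a)+\frac{u^2}{2a}\Big].
\label{theta}
\end{equation}
For $u>0$ the minimizer $\hat a(u)$ is unique, continuous and nondecreasing in
$u$. The condition for a minimum reads
\begin{equation}
\phi(a)+I(\rho)=a\rho\qquad\text{for } a=\hat a(u),\quad\rho=u^2/2a^2 .
\label{dual}
\end{equation}
Let $z_0=2/(1+\beta_0)>1$. The choice $a=u^{2-z_0}$ shows that
$\theta(u)\le Cu^{z_0}$ for $u\le1$.

\begin{lemma}\label{lem5}
In both limits, let $L/t\to s>0$, and fix $\rho>0$ and $a>0$ in the domain of
$\phi$. Then
\begin{gather}
\psi_L(aq_0)=S[s\phi(a)+o(1)],\qquad \psi_L(-aq_0)=o(S),\label{mom}\\
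\E\min(1,W_Le^{-Us\rho})\ge e^{-S[sI(\rho)+o(1)]}.\label{cher}
\end{gather}
\end{lemma}

The proof is in Appendix~\ref{appA}. It follows that
$\ln K_L(aq_0,b)=S[s\phi(a)+o(1)]$ whenever $b^2=O(t/q_0)$.

\section{Properties of the stationary response}
\label{sec4}

\subsection{Response at imaginary momentum}

\begin{theorem}\label{thm1}
(I) In every dimension and for every noise amplitude,
\begin{equation}
\lim_{t\to\infty}\frac{\ln G(t,i\kappa)}{t}
=2\,\Theta\Big(\frac\kappa2\Big)+\int_2^\infty\Theta\Big(\frac\kappa r\Big)dr,
\qquad
\Theta(u)=\inf_{0<q\le1}\Big[\Phi(q)+\frac{u^2}{2q}\Big].
\label{main}
\end{equation}
(II) Under (SC), if $\kappa\to0^+$ and $t\kappa^z\to\infty$ at any rate, then
\begin{equation}
\frac{\ln G(t,i\kappa)}{t\kappa^z}\to
A\equiv\frac{2^{1-z}}{z-1}\Big(\frac{2\Phi_0}{\beta}\Big)^{\chi/2}.
\label{A}
\end{equation}
\end{theorem}

\begin{proof}
We show that in both limits
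\begin{equation}
S^{-1}\ln G(t,i\kappa)\to\int_0^\infty\theta\Big(\frac{k}{\max(r,2)}\Big)dr .
\label{unif}
\end{equation}
In limit (I) this is Eq.~(\ref{main}). In limit (II), minimization gives
$\theta(u)=z^{-1}(2\Phi_0/\beta)^{\chi/2}u^z$, and the integral equals
$2^{1-z}\delta\,\theta(1)=A$.

For the upper bound, take $2=r_1<\dots<r_n=M$ with mesh at most $1$. Apply
Eq.~(\ref{flow}) first on $[0,2t]$, with $s=t$ and $q=\hat a(k/2)q_0$. By
Eq.~(\ref{mom}), the logarithm of the prefactor is
\[
S\Big[2\phi(a)+\frac{k^2}{4a}+o(1)\Big]_{a=\hat a(k/2)}=S\,[2\theta(k/2)+o(1)].
\]
Then apply it on each $[r_jt,r_{j+1}t]$, with $s=r_jt$ and $q=\hat a(u_j)q_0$,
where $u_j=k/\sqrt{r_jr_{j+1}}$. These values of $q$ do not increase with $j$, so
the steps can be chained. The shifts $\sqrt{q/L}$ are $O(S^{1/2}/\ell)$, so the
momentum entering step $j$ is $[k/r_j+o(1)]S/\ell$. That step contributes
\[
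S(r_{j+1}-r_j)\Big[\phi(a)+\frac{k^2}{2ar_jr_{j+1}}+o(1)\Big]_{a=\hat a(u_j)}
=S(r_{j+1}-r_j)[\theta(u_j)+o(1)].
\]
At $r=Mt$, lower $q$ to $aq_0$ with $a=\min\{\hat a(u_{n-1}),(k/M)^{2-z_0}\}$,
and use Lemma~\ref{lem4}. Since $u^2/\hat a(u)\le2\theta(u)\le Cu^{z_0}$, the
remainder is at most $CSM(k/M)^{z_0}+o(S)$ for large $M$. Refining the mesh and
letting $M\to\infty$ proves the upper bound. The matching lower bound is proved
in Appendix~\ref{appB}.
\end{proof}

If $\Phi$ vanishes on $[0,1]$, Eq.~(\ref{main}) reduces to the diffusive value
$\kappa^2/2$, as it should. In general, its first term is the analog of the rate
for the midpoint of a finite path \cite{ABGS}, and the integral is the
contribution of the infinite past. In limit (II), the path used in the lower
bound is straight up to $r=t$, has a corner there, is straight again up to
$r=2t$, and then recedes as $r^\chi$.

\subsection{Scaling function and amplitude ratio}

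From now on we assume (SC). Take $q=t^{-\beta}$ in Eq.~(\ref{apG}). It shows that
all exponential moments of $X_t/t^{1/z}$ are bounded uniformly in large $t$. Let
$Y$ be any limit in law of this variable in the stationary state, and let
$\Ht(k)=\E e^{-ikY^1}$. This is an entire function. If the scaling form
(\ref{scal}) holds, it is the scaling function that appears there, but we do not
need the limit to be unique.

\begin{theorem}\label{thm2}
Under (SC), $\ln\Ht(ik)\sim Ak^z$ as $k\to\infty$. There are constants
$c_G,c_+\in(0,\infty)$ such that, for large arguments,
\begin{equation}
-\ln\Prob(Y^1>y)\sim c_G\,y^\delta,\qquad
-\ln\Prob(\zeta>x)\sim c_+x^{\delta/2}.
\end{equation}
With $\lambda>0$ restored, they satisfy
\begin{equation}
\mathcal{R}\equiv\frac{(2\lambda)^{\delta/2}\,c_G}{c_+}=2\,\delta^{\,1-\delta}.
\label{ratio}
\end{equation}
\end{theorem}

\begin{proof}
Let $k_n\to\infty$. Along the sequence that defines $Y$, choose $t_n$ so large
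that $\kappa_n=k_nt_n^{-1/z}\to0$ and $G(t_n,i\kappa_n)/\Ht(ik_n)\to1$. The first
claim then follows from Eq.~(\ref{A}).

Apply the G\"artner-Ellis theorem \cite{DZ} to $Y^1/k^{z-1}$ at speed $k^z$. It
gives the tail of $Y^1$, with $c_Gy^\delta=\sup_u(uy-Au^z)$. Next apply it to
$\zeta/s^{1-\beta}$ at speed $s$, using Lemma~\ref{lem2} and the bound
$\Xi(-a)=O(a^2)$ from Eq.~(\ref{chen}). It gives the tail of $\zeta$, with
$c_+x^{\delta/2}=I(x)$. By Eq.~(\ref{theta}),
\[
\sup_u[uy-\theta(u)]=\sup_{a,u}\Big[uy-\frac{u^2}{2a}-\phi(a)\Big]=I(y^2/2).
\]
Now $Au^z=2^{1-z}\delta\,\theta(u)$. Multiplying a homogeneous function of degree
$z$ by a constant multiplies its Legendre transform by that constant to the power
$1-\delta$. Since $(z-1)(\delta-1)=1$, we obtain
$c_Gy^\delta=2\delta^{1-\delta}I(y^2/2)$. In the original units, $y^2/2$ becomes
$y^2/2\lambda$.
\end{proof}

Equation (\ref{ratio}) contains no nonuniversal factor. It says that
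\begin{equation}
\frac{\ln\Prob(Y^1>y)}{\ln\Prob(\zeta>y^2/2\lambda)}\to2\delta^{1-\delta}
\qquad(y\to\infty),
\end{equation}
so it compares a stationary two-point function with the droplet height
distribution.

\subsection{Frequency dependence}

Let $\Hr(\tau)$ be defined by Eq.~(\ref{scal}) for $\mathrm{Im}\,\tau>0$.

\begin{theorem}\label{thm3}
Under (SC), $\Hr$ continues analytically to the region $|\tau|>A$,
$|\arg(-i\tau)|<\pi$, where
\begin{equation}
\Hr(\tau)=\sum_{n\ge0}(-1)^nh_n\,(-i\tau)^{-1-2n/z},\qquad
h_n=\frac{\Gamma(1+2n/z)}{(2n)!}\,\E(Y^1)^{2n}>0 .
\label{series}
\end{equation}
The series diverges for $|\tau|<A$, and the function is singular at
\begin{equation}
\tau_\pm=A\Big(\pm\sin\frac{\pi\chi}{2}-i\cos\frac{\pi\chi}{2}\Big).
\label{sing}
\end{equation}
At real momentum,
\begin{equation}
\limsup_{k\to\infty}k^{-z}\ln|\Ht(k)|\ge-A\cos(\pi\chi/2).
\label{decay}
\end{equation}
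\end{theorem}

\begin{proof}
For $x>0$, Tonelli's theorem gives
\[
\sum_nh_nx^{-1-2n/z}=\int_0^\infty ds\,e^{-xs}\Ht(is^{1/z}).
\]
By Theorem~\ref{thm2}, this is finite for $x>A$ and infinite for $x<A$. Hence the
power series $\sum h_nu^n$ has radius $A^{-2/z}$. For $-i\tau=x>A$, dominated
convergence allows us to integrate Eq.~(\ref{scal}) term by term. This gives
Eq.~(\ref{series}), and the series provides the continuation.

The coefficients $h_n$ are positive, so by Pringsheim's theorem $\sum h_nu^n$ is
singular at $u=A^{-2/z}$. In Eq.~(\ref{series}) we have $u=-(-i\tau)^{-2/z}$. The
singular value is reached at $-i\tau=Ae^{\pm i\pi z/2}$. These points lie on the
principal sheet because $z<2$, and they are the points (\ref{sing}).

If Eq.~(\ref{decay}) failed, the integral in Eq.~(\ref{scal}) would be analytic
in a half-plane containing $\tau_\pm$. It would agree with the series along arcs
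of radius slightly larger than $A$, running from the positive imaginary axis to
$\tau_\pm$. These points would then be regular, which is a contradiction.
\end{proof}

The first two terms of Eq.~(\ref{series}) give
$\mathrm{Im}\,\Hr\sim\tau^{-1}$ and
$\mathrm{Re}\,\Hr\propto\tau^{-(2+\chi/z)}$, which are the asymptotics obtained
in Ref.~\cite{KCW}. The theorem gives the form of all further terms and their
signs.

\subsection{Comparison with the solution in $d=1$}

The one-dimensional equation with white noise falls outside our smoothness
assumption, but by universality it provides a check. For unit noise strength,
$\Phi(q)=q^3/24$ \cite{Kar,DT} and $\beta=1/3$. Equation (\ref{A}) then gives
$A=1$, and so $c_G=4/27$.

The variables of Ref.~\cite{PS} are $y=x/(2t^2)^{1/3}$ and
$k^{3/2}=\sqrt2\,p^{3/2}t$. In these variables the tail is $\exp(-8|y|^3/27)$.
The constant $8/27=0.296\ldots$ agrees with the fitted value $0.295$. The
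singularities (\ref{sing}) lie at $(\pm1-i)/2$, which corresponds to the fitted
values $a_0=b_0=1/2$. For comparison, the second-order NPRG approximation gives
$a_0=0.28(5)$ and $b_0=0.49(1)$ \cite{CCDW,KCW}.

\subsection{Results in $d=2$ and $3$}

The ratio $\mathcal{R}$ and the phase of $\tau_\pm$ depend on the dimension only
through $\chi$. Table~\ref{tab} lists their values.

\begin{table}[h]
\caption{\label{tab}Tail exponent, amplitude ratio (\ref{ratio}) and ratio
$|\mathrm{Re}\,\tau_\pm/\mathrm{Im}\,\tau_\pm|$. The values of $\chi$ in $d=2$
and $3$ are those of Refs.~\cite{PP,MPP}. The errors are propagated from $\chi$.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$d$ & $\chi$ & $\delta$ & $\mathcal{R}$ & $\tan(\pi\chi/2)$\\ \hline
1 & $1/2$ & $3$ & $2/9$ & $1$\\
2 & $0.3869(4)$ & $2.631(1)$ & $0.4128(7)$ & $0.696(1)$\\
3 & $0.3135(15)$ & $2.457(3)$ & $0.540(3)$ & $0.537(3)$
\end{tabular}
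\end{ruledtabular}
\end{table}

For the response function, Theorem~\ref{thm3} shows that a complex singularity is
neither an artifact of a truncation nor a peculiarity of $d=1$. Under (SC) it is
present in every dimension, with the phase (\ref{sing}) and a modulus fixed by
the height tail. An approximation for $\Hr$ whose singularities all lie on the
imaginary axis cannot be exact. The theorem does not say that $\tau_\pm$ are the
singularities closest to the real axis. It therefore does not decide whether the
oscillation dominates at the longest times.

\section{Summary}
\label{sec5}

We have expressed the growth rate of the stationary KPZ response at imaginary
momentum through one-point moments of the height, in every dimension and at every
coupling. Under the one-point hypothesis (SC), this determines the tail of the
response scaling function, the universal ratio $2\delta^{1-\delta}$, the domain
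of convergence of the high-frequency series, and a pair of complex singularities.
To our knowledge these are the first exact results of this kind in $d=2$ and $3$.
They can be used to test NPRG truncations and simulations.

Three questions are not settled here. We have not proved (SC) or computed $\chi$.
At real momentum we have only the one-sided bound (\ref{decay}). Finally, without
a fluctuation-dissipation theorem our results do not transfer to the correlation
function, for which Ref.~\cite{KCW} and simulations remain the source of
information.

\appendix

\section{One-point estimates}
\label{appA}

\subsection*{Proof of Lemma~\ref{lem1}}

Take $J=[0,L]$. By (i) we may center both cubes at the origin. Since $x^q$ is
concave, averaging first over the noise in $[0,1]\cup[L-1,L]$ gives an upper
bound:
\[
\E\,\sigma(W_J)^q\le C\,\E\,\sigma_1(W_{[1,L-1]})^q .
\]
Here $\sigma_1$ is the law of $(X_1,X_{L-1})$ for a bridge whose ends are drawn
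from $\sigma$. It is a mixture of Gaussian laws on $\mathbb{R}^{2d}$, with means
of norm at most $b\sqrt d$ and covariance eigenvalues $1$ and $1-2/L$.

Let $\sigma_0$ be the law of $(X_L,X_{2L-2})$ for a bridge from $0$ to $0$ of
duration $3L-2$. It is a centered Gaussian law with eigenvalues $L$ and
$L(L-2)/(3L-2)$. Comparing densities gives
$\sigma_1\le CL^de^{Cb^2/L}\sigma_0$ for large $L$.

The variable $W_{3L-2}$ is the $\sigma_0$-average of a product of three
independent partition functions. Condition on the middle one and apply Jensen's
inequality to the other two. This gives
\[
e^{\psi_{3L-2}(q)}\ge e^{2\psi_L(q)}\,\E\,\sigma_0(W_{[L,2L-2]})^q ,
\]
and Eq.~(\ref{box}) follows.

Suppose now that a centered bridge leaves the ball of radius $w$. Then, for some
$j\ge1$, one of its $2d\,2^j$ signed coordinate increments over the dyadic
intervals of length $2^{-j}L$ exceeds $w_j=cw2^{-j/4}$. Such an increment $F$ has
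variance at most $2^{-j}L$. Bound the indicator of $\{F>w_j\}$ by
$\exp[2^jw_j(F-w_j)/L]$ and use (i). Its contribution to the moment of order $q$
is at most $\exp(-q2^jw_j^2/2L)\,\E\,\sigma(W_J)^q$. Summing over increments and
levels gives Eq.~(\ref{exc}) when $qw^2\ge L$. Otherwise the claim is trivial.

\subsection*{Proof of Lemma~\ref{lem2}}

Apply Eq.~(\ref{chain}) to the law $\sigma$ of $(X_0,X_L,\dots,X_{nL})$, with
$b^2=L/q$. We have $\sigma(\bB)\le\prod_i\exp[-\mathrm{dist}(B_{i-1},B_i)^2/2L]$,
so $\sum\sigma(\bB)^q\le C^n$. By concavity, the left side of Eq.~(\ref{chain})
is at least $e^{\psi_{nL}(q)}$. Letting $n\to\infty$ gives
\begin{equation}
L\Phi(q)\le\psi_{3L-2}(q)-2\psi_L(q)+C(1+q\ln L).
\label{fs}
\end{equation}
Take $q=L^{-1/2}$ and use $\Phi\ge0$, $\psi_L(q)\ge qf_L$ and Eq.~(\ref{gauss}).
We obtain $|f_{3L-2}|\le2|f_L|+C\sqrt L$. By iteration,
$|f_L|\le CL^{\ln2/\ln3}\le CL^{2/3}$.

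Under (SC), $\psi_L(aL^{-\beta})\to\Xi(a)$, locally uniformly in $a$ by
convexity. By (ii), $s\mapsto\Xi(s^\beta)$ is superadditive. Hence
$\Xi(a)a^{-1/\beta}$ converges as $a\to\infty$ to its supremum $\Phi_0$. By
Eq.~(\ref{chen}), $\Xi(a)\ge a\E\zeta+a^2\mathrm{Var}\,\zeta/2$, so $\Phi_0>0$.
Now take $L=(a/q)^{1/\beta}$ in Eq.~(\ref{fs}) and in $\psi_L(q)\le L\Phi(q)$:
\[
\frac{\Xi(a)}{a^{1/\beta}}\le\liminf_{q\to0}\frac{\Phi(q)}{q^{1/\beta}}
\le\limsup_{q\to0}\frac{\Phi(q)}{q^{1/\beta}}
\le\frac{\Xi(3^\beta a)-2\Xi(a)+C}{a^{1/\beta}} .
\]
The right side is finite for each $a$, so $\Phi_0<\infty$. Both ends tend to
$\Phi_0$ as $a\to\infty$.

In both cases we now have $\Phi(q)\le Cq^{1/\beta_0}$ and
$|f_L|\le CL^{\beta_0}$. Each of the quantities
\[
\psi_{3L-2}(q)\le3L\Phi(q),\qquad -\psi_L(q)\le q|f_L|,\qquad q\ln L
\]
is therefore at most $C(1+Lq^{1/\beta_0})$. The same holds for $\psi_L(-q)$. For
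$\beta_0=2/3$ this follows from Eq.~(\ref{gauss}). Under (SC) it follows from
Eq.~(\ref{chen}), which gives
\begin{equation}
\psi_L(-q)\le C(qL^\beta+q^2L^{2\beta}).
\label{neg}
\end{equation}
This proves Eq.~(\ref{ap}).

\subsection*{Proof of Lemma~\ref{lem5}}

In both limits $\psi_L(-q)\ge-qf_L\ge0$, so the negative moment needs only an
upper bound.

\emph{Limit (I).} The first claim is the definition of $\Phi$. For the other two,
fix a block length $l$. By (ii), it is enough to treat $L=nl$.

Jensen's inequality gives $\ln W_{nl}\ge\sum_iF_i$, where $F_i$ is the average of
$\ln W_{[(i-1)l,il]}(X_{(i-1)l},X_{il})$ over the free bridge. The $F_i$ are
independent, and their exponential moments are bounded by those of $\ln W_l$.
Given the increment of the bridge across block $i$, its entry point is Gaussian
with variance $l(i-1)(n-i)/(n-1)$. The field $y\mapsto\ln W_{[0,l]}(y,y)$ is
stationary and ergodic, being a translation-covariant function of white noise.
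By (i) and the mean ergodic theorem, $F_i\to f_l$ in $L^2$ as
$\min(i,n-i)\to\infty$. Hence $\limsup\psi_L(-a)/L\le-af_l/l$, and this tends to
$0$ as $l\to\infty$.

The function $\min(1,x)$ is concave. By Eq.~(\ref{conc}), we may replace $W_{nl}$
in Eq.~(\ref{cher}) by a product of $n$ independent copies of $W_l$. Cram\'er's
theorem and Varadhan's lemma \cite{DZ} then give the exponential rate
$\min_{0\le q\le1}[\psi_l(q)-q\rho l]$ per block. Letting $l\to\infty$ proves
Eq.~(\ref{cher}).

\emph{Limit (II).} Let $q=aq_0$. The upper bound on $\psi_L(q)$ follows from
$\psi_L(q)\le L\Phi(q)$. For the lower bound, cut $[0,L]$ into equal blocks of
length asymptotic to $(a'/q)^{1/\beta}$. Superadditivity gives
\[
\psi_L(q)\ge Lq^{1/\beta}\,[\Xi(a')a'^{-1/\beta}+o(1)],
\]
and we let $a'\to\infty$. By Eq.~(\ref{neg}), $\psi_L(-q)=O(S^{2\beta})=o(S)$.

The limiting logarithmic generating function of $U^{-1}\ln W_L$ at speed $S$ is
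thus $s\Phi_0\max(a,0)^{1/\beta}$. It is differentiable on $\mathbb{R}$, so the
G\"artner-Ellis theorem gives $\Prob(\ln W_L>Us\rho)=e^{-S[sI(\rho)+o(1)]}$. This
implies Eq.~(\ref{cher}).

\section{The lower bound}
\label{appB}

In this appendix times are measured in units of $t$ and lengths in units of
$\ell$. The Brownian motion then has variance $1/U$ per unit time, and the range
of the noise tends to zero. Constants may depend on $k$.

\subsection*{The planted path}

Fix a small $\epsilon>0$ and an integer $M\ge2$. Let
$a(r)=\hat a(k/\max(r,2))$ and $m_*=k/a(2)$, and assume $\epsilon\le m_*$. Define
\begin{equation}
m(r)=\frac{k}{a(r)}\mathbf{1}_{r>1},\qquad
\rho(r)=\frac{k^2}{2a(r)^2\max(r,2)^2},\qquad
\gamma^1(r)=r\int_{\max(r,1)}^M\frac{m(s)-\epsilon}{s^2}\,ds .
\end{equation}
The other coordinates of the path $\gamma$ vanish. The function $m$ is
nondecreasing and equals $m_*$ on $(1,2]$. The density $\rho$ equals $m_*^2/8$ on
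$[0,2]$ and $m^2/2r^2$ beyond. Treating $[0,2]$ and $[2,M]$ separately and using
Eq.~(\ref{dual}), one finds
\begin{equation}
\int_0^M\!\rho\,dr=\int_0^M\!\frac{m^2}{2r^2}\,dr,\qquad
k\int_1^M\!\frac{m}{r^2}\,dr-\int_0^M\!I(\rho)\,dr
=\int_0^M\!\theta\Big(\frac{k}{\max(r,2)}\Big)dr .
\label{value}
\end{equation}
For a path $x$ with $x(0)=0$ and square-integrable velocity, let
\[
\cE(x)=\frac12\int_0^M|\dot x|^2dr-\frac{|x(M)|^2}{2M}
=\frac12\int_0^Mr^2\Big|\frac{d}{dr}\frac xr\Big|^2dr,\qquad
\cE_+(x)=\cE(x)+\frac{2m_*|x(M)|}{M}.
\]
Thus $\cE$ is the action of a bridge. Put $\Omega=\int_0^M\rho\,dr-\cE(\gamma)$.
The next lemma says that no shortcut beats the planted path.

\begin{lemma}\label{lem6}
For every such path,
\[
\int_{\{r:\,x(r)=\gamma(r)\}}\rho\,dr-\cE_+(x)\le
\Omega+\epsilon\,[x^1(1)-\gamma^1(1)].
\]
\end{lemma}

\begin{proof}
Let $m_x=-r^2\,d(x^1/r)/dr+\epsilon\mathbf{1}_{r>1}$, so that $m_\gamma=m$.
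Expanding the square gives
\begin{equation}
\cE(x)\ge\int_0^M\frac{m_x^2}{2r^2}\,dr
-\epsilon\Big[x^1(1)-\frac{x^1(M)}{M}\Big]
-\frac{\epsilon^2}{2}\Big(1-\frac1M\Big),
\label{Ex}
\end{equation}
with equality for $x=\gamma$. On the contact set, $m_x=m$ almost everywhere. Its
complement is a union of intervals $(r_-,r_+)$. On each of them we use, with a
constant $\bar m\in[0,m_*]$,
\begin{equation}
\tfrac12m_x^2\ge\tfrac12m^2-\tfrac12(m-\bar m)^2+\bar m\,(m_x-m).
\label{cal}
\end{equation}
We claim that $\bar m$ can be chosen, with $\bar m=0$ if $r_-=0$, so that
\begin{equation}
\int_{r_-}^{r_+}\frac{(m-\bar m)^2}{2r^2}\,dr\le\int_{r_-}^{r_+}\rho\,dr .
\label{claim}
\end{equation}
For $r\ge2$ this holds pointwise, because $0\le\bar m\le m$. It remains to
consider the part of the interval in $[0,2]$. If $r_+\le1$ take $\bar m=0$, and
if $r_-\ge1$ take $\bar m=m_*$. The integrand then vanishes on that part.
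Otherwise write $r_-=1-s$ and $\min(r_+,2)=1+s'$. Minimizing over $\bar m$ gives
\[
\min_{\bar m}\Big[\frac{\bar m^2}{2}\frac{s}{1-s}
+\frac{(m_*-\bar m)^2}{2}\frac{s'}{1+s'}\Big]
=\frac{m_*^2}{2}\frac{ss'}{s+s'}\le\frac{m_*^2}{8}(s+s').
\]
The minimizer lies in $[0,m_*]$ and vanishes when $s=1$. This proves
Eq.~(\ref{claim}).

The integral of $\bar m(m_x-m)/r^2$ over an interval vanishes, except when
$r_+=M$, where it equals $-\bar m\,x^1(M)/M$. Summing Eq.~(\ref{cal}) over the
intervals and using the first identity in Eq.~(\ref{value}), we get
\[
\int_0^M\frac{m_x^2}{2r^2}\,dr\ge\int_{\{x=\gamma\}}\rho\,dr-\frac{m_*|x(M)|}{M}.
\]
Insert this in Eq.~(\ref{Ex}). The equality case of Eq.~(\ref{Ex}) gives
$\Omega=\epsilon\gamma^1(1)+\epsilon^2(1-1/M)/2$, and the lemma follows.
\end{proof}

Cut $[0,M]$ into slabs $J_i$ of thickness $\Delta$, with $1/\Delta$ an integer.
Let $\rho_i$ and $a_i$ be the values of $\rho$ and $a$ at the right end of $J_i$.
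Given a width $w$, say that $x$ \emph{visits} slab $i$ if $|x-\gamma|\le6w$ at
some time in $J_i$. If $w$ and $\Delta$ are small enough, then
\begin{equation}
\sum_{i\ \mathrm{visited}}\Delta\rho_i-\cE_+(x)\le\Omega-\tfrac78\epsilon^2
\qquad\text{whenever }x^1(1)\le\gamma^1(1)-\epsilon .
\label{gap}
\end{equation}
Indeed, suppose there were counterexamples with $w,\Delta\to0$. They would have
bounded $\cE_+$, so a subsequence would converge uniformly to a path $x$. The
functional $\cE_+$ is lower semicontinuous, and any time at which $x\ne\gamma$
eventually lies in an unvisited slab. By Fatou's lemma, $x$ would violate
Lemma~\ref{lem6}.

\subsection*{The distant past}

Let $\mu$ be the law of $X_M$ under $\langle\cdot\rangle_M$. It depends only on
the noise after time $M$. There is a constant $C_1$, independent of $M$ and
$\epsilon$, such that with probability tending to one
\begin{equation}
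\mu\big(e^{2Um_*|y|/M}\big)\le e^{C_1U/M},\qquad \mu(|y|\le w/2)\ge\tfrac12 .
\label{past}
\end{equation}

For the first bound, use Lemma~\ref{lem4} with $q=aq_0$ and momentum
$2\sqrt d\,m_*aS/M\ell$. Take $a$ so small that $Ma^{1/\beta_0}\le a/M$. Then
\[
\ln\E\,\mu\big(e^{\pm2\sqrt d\,Um_*y^j/M}\big)^q\le C(1+aS/M).
\]
Since $qU=aS\to\infty$, Markov's inequality gives the claim.

For the second bound, use Lemma~\ref{lem4} with $q=t^{-\beta_0}$ and momentum
$t^{-1/z_0}$. In the original units, it shows that $X_{Mt}$ is of order
$t^{1/z_0}$ under $\E\mu$. This is $o(\ell)$ in both limits.

From now on we fix a realization of the noise after $M$ that satisfies
Eq.~(\ref{past}), and $\E$ refers to the noise in $[0,M]$. The parameters are
chosen in the following order:
\begin{enumerate}
\item $\epsilon$, and then $M$ with $C_1/M\le\epsilon^2/8$;
\item $\ua\le a(M)$ with $M\phi(\ua)/\ua\le\epsilon^2/8$, which is possible
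because $\phi(a)=o(a)$;
\item $w<\epsilon$, and then $\Delta$ small compared with $w$, such that
Eq.~(\ref{gap}) holds.
\end{enumerate}
The limit $S\to\infty$ is taken with these parameters fixed.

\subsection*{Weight of the planted path}

Let $\cA=\{X^1_1>\gamma^1(1)-\epsilon\}$. Let $\sigma$ be the law of the skeleton
$y=(X_{i\Delta})_i$ under $\langle\cdot\rangle_M$, which is that of a bridge with
endpoint drawn from $\mu$. Then
\[
\langle\mathbf{1}_\cA\rangle_0=\frac{Z(\cA)}{Z(\cA)+Z(\cA^c)},\qquad
Z(\cA)=\sigma\Big(\mathbf{1}_\cA\prod_iW_{J_i}(y_{i-1},y_i)\Big).
\]
Consider the skeletons with $|y_i-\gamma(i\Delta)|\le w$ for all $i$. They belong
to $\cA$. By Eq.~(\ref{past}) and the Cameron-Martin formula, their
$\sigma$-measure is at least $\frac14e^{-U\cE(\gamma)}$. Let $\bar\sigma$ be
$\sigma$ conditioned on this set. For such a skeleton define
\[
\Pi_i(y)=\min\big\{1,\ e^{-U\Delta\rho_i}(W_{J_i}-W_{J_i}^{>w})(y_{i-1},y_i)\big\}.
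\]
This variable involves only paths within distance $3w$ of $\gamma$. Put
$\Omega'=\Omega-\epsilon^2/4$. For small $\Delta$ and large $U$,
\begin{equation}
Z(\cA)\ge e^{U\Omega'}\,\bar\sigma\Big(\prod_i\Pi_i\Big).
\label{num}
\end{equation}

Use $\min(1,x)\le x^{a_iq_0}$ together with Eqs.~(\ref{exc}), (\ref{mom}) and
(\ref{dual}). They give
\[
\E\min\big(1,e^{-U\Delta\rho_i}W^{>w}_{J_i}\big)\le
e^{-S[\Delta I(\rho_i)+ca_iw^2/\Delta+o(1)]} .
\]
This is negligible compared with the bound (\ref{cher}). Hence, uniformly in $y$,
\begin{equation}
\E\,\Pi_i\ge e^{-S[\Delta I(\rho_i)+o(1)]}.
\label{Pi}
\end{equation}

\subsection*{Competing paths}

Fix $y$ in the support of $\bar\sigma$. Let $\Q$ be the law of the noise with
density $\prod_i\Pi_i/\E\Pi_i$. The slabs remain independent under $\Q$. We show
that, uniformly in $y$,
\begin{equation}
\Q\big(Z(\cA^c)>e^{U\Omega'}\big)\to0 .
\label{den}
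\end{equation}
Take $q=\ua q_0$, and cubes of side $S^{-1/2}$, which is $\sqrt{t/q_0}$ in the
original units. Let $\sigma'$ be a probability measure on a pair of cubes. Since
$\Pi_i\le1$ and $\ua\le a_i$, Jensen's inequality and Eqs.~(\ref{box}),
(\ref{dual}) and (\ref{Pi}) give
\begin{equation}
\Q\big[\sigma'(W_{J_i})^q\big]\le
\bigg(\frac{\E\,\sigma'(W_{J_i})^{a_iq_0}}{\E\,\Pi_i}\bigg)^{\ua/a_i}
\le e^{\ua S[\Delta\rho_i+o(1)]}.
\label{near}
\end{equation}

Call the pair \emph{far} if all its chords stay at distance more than $5w$ from
$\gamma$ during $J_i$. For a far pair, $W_{J_i}-W_{J_i}^{>w}$ involves only paths
at distance more than $4w$ from $\gamma$, so it is independent of $\Pi_i$. Its
moment is then bounded by Eq.~(\ref{box}) directly. For $W^{>w}_{J_i}$, the
argument of Eq.~(\ref{near}) combined with Eq.~(\ref{exc}) gives the bound
$\exp\{\ua S[\Delta\rho_i-cw^2/\Delta+o(1)]\}$, which is at most $1$ for small
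$\Delta$. For a far pair we therefore have
\begin{equation}
\Q\big[\sigma'(W_{J_i})^q\big]\le e^{S[\Delta\phi(\ua)+o(1)]}.
\label{far}
\end{equation}

For a product of cubes $\bB$ that meets $\cA^c$, let $x_\bB$ minimize $\cE_+$
among the polygonal paths whose skeleton lies in the closure of $\bB\cap\cA^c$.
The Gaussian measure of a convex set is at most the exponential of minus its
least action. Apply this for each endpoint and then use Eq.~(\ref{past}):
\[
\sigma(\bB\cap\cA^c)\le e^{U[C_1/M-\cE_+(x_\bB)]}.
\]
If the $i$th pair of cubes is not far, then $x_\bB$ visits slab $i$. Repeating
the derivation of Eq.~(\ref{chain}) with the bounds (\ref{near}) and (\ref{far}),
we obtain
\[
\Q\big[Z(\cA^c)^q\big]\le\sum_\bB\exp\bigg\{\ua S\Big[
\sum_{i\ \mathrm{visited}}\Delta\rho_i-\cE_+(x_\bB)
+\frac{C_1}{M}+\frac{M\phi(\ua)}{\ua}+o(1)\Big]\bigg\}.
\]
By Eq.~(\ref{gap}), each bracket is at most $\Omega-5\epsilon^2/8+o(1)$. It is
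also at most a constant minus $\cE_+(x_\bB)$. The number of $\bB$ with
$\cE_+(x_\bB)\le\Gamma$ is polynomial in $S$ and $\Gamma$. The sum is therefore
at most $e^{\ua S(\Omega-\epsilon^2/2)}$ for large $S$. Since $qU=\ua S$,
Markov's inequality gives Eq.~(\ref{den}).

\subsection*{Conclusion}

On the event $Z(\cA^c)\le e^{U\Omega'}$, Eq.~(\ref{num}) and $\Pi_i\le1$ give
$\langle\mathbf{1}_\cA\rangle_0\ge\frac12\bar\sigma(\prod_i\Pi_i)$. By
Eqs.~(\ref{Pi}) and (\ref{den}),
\[
\E\langle\mathbf{1}_\cA\rangle_0\ge\frac12\int\bar\sigma(dy)\,
\Q\big(Z(\cA^c)\le e^{U\Omega'}\big)\prod_i\E\,\Pi_i
\ge\exp\Big\{-S\Big[\sum_i\Delta I(\rho_i)+o(1)\Big]\Big\}.
\]
We now average over the noise after $M$, for which Eq.~(\ref{past}) has
probability tending to one. On $\cA$, the factor $e^{\kappa X^1_t}$ is at least
$e^{kS[\gamma^1(1)-\epsilon]}$, and
$\gamma^1(1)\ge\int_1^Mmr^{-2}dr-\epsilon$. Letting $\Delta\to0$ and using
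Eq.~(\ref{value}), we find
\[
\liminf S^{-1}\ln G(t,i\kappa)\ge
\int_0^M\theta\Big(\frac{k}{\max(r,2)}\Big)dr-2k\epsilon .
\]
Letting $M\to\infty$ and then $\epsilon\to0$ completes the proof of
Eq.~(\ref{unif}).

\end{document}
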